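\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Global amplitude death in oscillators with distributed-delay coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditions for amplitude death in delay-coupled Stuart-Landau oscillators are usually found by linearization, and so they apply only to small perturbations of the steady state. This paper proves sharp conditions under which oscillations of any size die out. For two non-identical oscillators, the set of parameters giving global amplitude death for every delay distribution is found in closed form. Outside this set, an explicit criterion is obtained for arbitrary kernels. For a discrete delay it is necessary and sufficient in a range that includes the classical death islands. For uniform and gamma kernels, linear stability is shown to imply global stability under explicit conditions on the coupling, both for detuned pairs and for networks of identical oscillators. An example in which phase-locked solutions coexist with a stable steady state shows that some such condition is needed.
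\end{abstract}

\section{Introduction}

Coupling can bring self-sustained oscillators to rest. With instantaneous diffusive coupling this effect, known as amplitude death, requires a large enough difference between the natural frequencies (Aronson {\it et al.} 1990). A time delay removes this requirement and produces islands of death in the plane of delay and coupling strength (Ramana Reddy {\it et al.} 1998). The islands grow and merge when the delay is distributed (Atay 2003, Kyrychko {\it et al.} 2011).

The starting point of this paper is the work of Kyrychko, Blyuss \& Sch\"oll (2013), who studied two detuned oscillators with uniform and gamma delay kernels. They derived implicit equations for the boundaries of linear stability and solved them numerically. Later studies have treated networks through master stability functions (Gjurchinovski {\it et al.} 2014, Huddy \& Sun 2016), and have analysed frequency mismatch in delay-coupled pairs and multiplex networks (Mizukami {\it et al.} 2021, Konishi {\it et al.} 2024).

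This line of work rests on the characteristic equation of the steady state. In practice, however, the coupling is applied to oscillators that are already on their limit cycles, where the linearization gives no information. One therefore needs to know whether {\it all} solutions decay. To our knowledge, this has not been established even for the original death islands.

We address this question for the model of Kyrychko {\it et al.} (2013),
\begin{equation}\label{SL}
\dot z_j=(1+i\omega_j)z_j-|z_j|^2z_j+Ke^{i\theta}\left[\int_0^\infty g(s)z_{3-j}(t-s)ds-z_j\right],\qquad j=1,2,
\end{equation}
with coupling strength $K>0$ and coupling phase $\theta$. The kernel $g$ may be any probability distribution on $[0,\infty)$ with a finite mean $\tau_m$, including a discrete delay $g(s)=\delta(s-\tau)$. Initial histories are bounded continuous functions on $(-\infty,0]$, with the supremum norm. We speak of {\it global amplitude death} if the origin is Lyapunov stable and $z(t)\to0$ uniformly over every bounded set of histories.

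Our tool is the multiplier method of absolute stability theory. The multipliers combine the types introduced by Popov (1961), by Yakubovich (1965) and Dewey \& Jury (1965), and by Zames \& Falb (1968). Whether linear stability implies global stability is a question in the spirit of the Kalman conjecture, which Zhang {\it et al.} (2018) proved for a class of scalar feedback loops with delay. What is new here is the construction of multipliers for (\ref{SL}) that work up to and including the boundary of linear stability, and the global results that follow. We claim no priority for the linear stability conditions that appear along the way.

The paper is organized as follows. In Section 2 we determine when death is global for all kernels (Theorem \ref{all}) and give a criterion for an individual kernel (Theorem \ref{isl}). We then treat uniform and gamma kernels for identical and non-identical oscillators (Theorems \ref{net} and \ref{det}). Section 3 deals with phase-locked solutions, and Section 4 discusses the cases that remain open. Two calculations are given in the Appendix.

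\section{Amplitude death}

Label the oscillators so that the detuning $\Delta=\omega_1-\omega_2$ is non-negative, and put
\[
\overline\omega=\frac{\omega_1+\omega_2}{2},\qquad b=K\cos\theta-1,\qquad d=\frac{\Delta}{2},\qquad \nu=\overline\omega-K\sin\theta .
\]
Replacing $z_j$ by $e^{i\nu t}z_j$ turns (\ref{SL}) into
\begin{equation}\label{rot}
\dot z_j=-(b-id_j)z_j-|z_j|^2z_j+Ke^{i\theta}\sum_{l=1}^NW_{jl}\int_0^\infty g(s)e^{-i\nu s}z_l(t-s)ds,
\end{equation}
with $N=2$, $d_1=-d_2=d$ and $W=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. To include networks, we allow in (\ref{rot}) any $N$ and any non-negative matrix $W$ with unit row sums. The characteristic roots are the zeros of $\det T(\lambda)$, where
\[
T(\lambda)=\diag(\lambda+b-id_j)-k(\lambda)W,\qquad k(\lambda)=Ke^{i\theta}G(\lambda+i\nu),\qquad G(\lambda)=\int_0^\infty e^{-\lambda s}g(s)ds .
\]
For the pair (\ref{SL}) the characteristic equation is
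\begin{equation}\label{ch}
L_1L_2=k^2,\qquad L_{1,2}(\lambda)=\lambda+b\mp id .
\end{equation}
For $\Re\lambda\ge-b$ we write $R=\sqrt{L_1}\sqrt{L_2}$, with principal square roots.

A root is called {\it unstable} if $\Re\lambda>0$. For kernels of bounded support, such a root makes the origin unstable (Diekmann {\it et al.} 1995, Ch.~VII). The same holds for gamma kernels of integer order, for which the linear chain trick gives a system of ordinary differential equations (MacDonald 1978). For these kernels, the best possible conclusion is thus that death is global whenever there are no unstable roots. A direct energy estimate cannot give this: it requires $b\ge K$, whereas $b\le K-1$.

\subsection{A criterion for global death}

Fix weights $\pi_j>0$, equal to one for the pair, and set
\[
\langle y,v\rangle=\sum_j\pi_j\int_{\mathbb R}\overline{y_j}v_j\,dt,\qquad
\|y\|_4^4=\sum_j\pi_j\int_{\mathbb R}|y_j|^4dt,\qquad F(y)_j=|y_j|^2y_j .
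\]
Adjoints of matrices are taken with respect to these weights, and $\Re A=(A+A^*)/2$. Let $\mathcal A$ be the Banach algebra of Fourier transforms $\int e^{-ixs}h(ds)$ of finite complex measures $h$ on $\mathbb R$, with the norm $\|\cdot\|$ given by the total variation of $h$. For instance, $\|k(i\,\cdot)\|\le K$.

A {\it multiplier} is a matrix function $M(x)$, $x\in\mathbb R$, each entry of which is the sum of a polynomial of degree at most two and an element of $\mathcal A$. It acts on functions of $t$ through the Fourier transform, so that $ix$ acts as $d/dt$ and elements of $\mathcal A$ act by convolution. We call $M$ {\it admissible} if there is $c>0$ such that
\begin{equation}\label{adm}
\Re\langle My,F(y)\rangle\ge c\|y\|_4^4\qquad\mbox{for all smooth, compactly supported }y .
\end{equation}
Positive linear combinations of admissible multipliers are admissible.

\begin{lemma}\label{mult}
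Let $M=\diag(M_j)+E$, where $\Re M_j$ is a polynomial of degree at most two with $\Re M_j\ge m>0$ on $\mathbb R$, and $\Im M_j$ is affine. If $E$ has entries in $\mathcal A$ and operator norm less than $m$ on $L^4$, then $M$ is admissible.
\end{lemma}

\begin{proof}
Write $\Re M_j=m_j+\kappa_j(x-x_j)^2$ with $m_j\ge m$ and $\kappa_j\ge0$. The term $i\Im M_j$ contributes nothing to (\ref{adm}), because $\overline{y_j}F(y)_j$ is real and $\Re(\overline{\dot y_j}F(y)_j)=\frac14\frac{d}{dt}|y_j|^4$. With $v=e^{-ix_jt}y_j$, the term $(x-x_j)^2$ contributes
\[
\Re\int\overline{\dot v}\,\frac{d}{dt}\left(|v|^2v\right)dt=\int\left[|v|^2|\dot v|^2+2(\Re\overline v\dot v)^2\right]dt\ge0 .
\]
The constants $m_j$ contribute at least $m\|y\|_4^4$. Finally, $|\langle Ey,F(y)\rangle|\le\|Ey\|_4\|y\|_4^3$ by H\"older's inequality.
\end{proof}

\begin{lemma}\label{crit}
Let $b>0$. Suppose that an admissible multiplier satisfies
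\begin{equation}\label{pos}
\Re\left[M(x)^*T(ix)\right]\ge0\qquad\mbox{for all }x\in\mathbb R .
\end{equation}
Then (\ref{rot}) has no non-zero solution that is bounded on $\mathbb R$, and amplitude death is global.
\end{lemma}

\begin{proof}
Let $z$ be a solution bounded on $\mathbb R$. By (\ref{rot}), it is smooth with bounded derivatives. Let $\chi_n$ be a smooth function that equals $1$ on $[-n,n]$ and vanishes outside $[-n-1,n+1]$, with monotone transitions whose shape does not depend on $n$. Then $y_n=\chi_nz$ satisfies $Ty_n+F(y_n)=e_n$, where
\[
e_n=\dot\chi_nz+(\chi_n^3-\chi_n)F(z)+Ke^{i\theta}W\int_0^\infty g(s)e^{-i\nu s}\left[\chi_n(t)-\chi_n(t-s)\right]z(t-s)ds .
\]
Since $\int|\chi_n(t)-\chi_n(t-s)|dt\le2s$ and $\tau_m<\infty$, the sequence $e_n$ is bounded in $L^1(\mathbb R)$. By dominated convergence, it tends to zero in $L^1$ on every bounded interval. Parseval's identity and (\ref{pos}) give $\Re\langle My_n,Ty_n\rangle\ge0$, so that
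\begin{equation}\label{en}
c\|y_n\|_4^4\le\Re\langle My_n,e_n\rangle .
\end{equation}
The functions $My_n$ are uniformly bounded, and hence $z\in L^4(\mathbb R)$. Being uniformly continuous, $z$ tends to zero as $|t|\to\infty$, and by (\ref{rot}) so do $\dot z$ and $\ddot z$. It follows that $\sup_n|My_n(t)|\to0$ as $|t|\to\infty$. The right-hand side of (\ref{en}) therefore tends to zero, and $z\equiv0$.

Next, take a history whose components have modulus less than $A$, where $A^2>K-b$. At a first time when some $|z_j|$ reached $A$, we would have $\frac12\frac{d}{dt}|z_j|^2\le A^2(K-b-A^2)<0$, which is impossible. All such solutions thus exist for $t\ge0$, and are uniformly bounded and uniformly Lipschitz there. Suppose that a sequence of them satisfied $|z^{(n)}(t_n)|\ge\epsilon>0$ with $t_n\to\infty$. By the Arzel\`a-Ascoli theorem and dominated convergence, a subsequence of $z^{(n)}(t_n+\cdot)$ would converge to a non-zero solution bounded on $\mathbb R$. This contradiction proves uniform attraction. Lyapunov stability follows from uniform attraction and the Gronwall bound $\max_j|z_j(t)|\le e^{Kt}\sup_{s\le0}\max_j|z_j(s)|$.
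\end{proof}

\subsection{Arbitrary delay distributions}

For the pair (\ref{SL}) with $b\ge0$, the function
\[
P(x)=|L_1(ix)L_2(ix)|=\sqrt{(x^2+b^2-d^2)^2+4b^2d^2}
\]
has the minimum value
\begin{equation}\label{K0}
K_0^2=\begin{cases}b^2+d^2,&d\le b,\\ 2bd,&d\ge b.\end{cases}
\end{equation}
When $b>0$ and $K\ge K_0$, we define
\begin{equation}\label{SX}
S=\sqrt{K^4-4b^2d^2},\qquad X=\sqrt{S+d^2-b^2},\qquad \varphi=\frac12\arccos\frac{S-2b^2}{K^2}\in\left(0,\frac\pi2\right].
\end{equation}
Here $X$ is the largest solution of $P(x)=K^2$. The key step is the following lemma, which is proved in the Appendix.

\begin{lemma}\label{two}
Regard $b>0$, $d\ge0$ and $K\ge K_0$ as independent parameters. Let $k\in\mathcal A$ with $\|k\|\le K$, and let $T=\diag(L_1(ix),L_2(ix))-kW$. There are admissible multipliers $M^{(0)}$, $M^{(1)}$ and constants $c_0,c_1>0$ such that, for all real $x$,
\begin{equation}\label{H}
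\Re\left[M^{(0)*}T\right]\ge c_0S\left(K\sin\varphi-|\Re k|\right)I,\qquad
\Re\left[M^{(1)*}T\right]\ge c_1S\left(x^2-X^2\right)I .
\end{equation}
\end{lemma}

The second of these inequalities settles the case in which nothing is known about the delay.

\begin{theorem}\label{all}
For the system (\ref{SL}) the following statements are equivalent.
\begin{itemize}
\item[(a)] Amplitude death is global for every kernel $g$.
\item[(b)] No discrete delay $\tau\ge0$ gives an unstable root.
\item[(c)] $b>0$ and $K\le K_0$. Explicitly, $K\cos\theta>1$ and
\[
\Delta\ge\begin{cases}\dfrac{K^2}{K\cos\theta-1}&\mbox{if }\ K\ge\sqrt2\,(K\cos\theta-1),\\[3mm]
2\sqrt{K^2-(K\cos\theta-1)^2}&\mbox{otherwise.}\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{proof}
Assume (c), and apply Lemma \ref{two} with $K_0$ in place of $K$. Then $S=0$ if $d\ge b$, and $X=0$ if $d\le b$. In both cases $M^{(1)}$ satisfies (\ref{pos}), which proves (a). Statement (b) follows from (a), since an unstable root makes the origin unstable.

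If (c) fails, we use the standard long-delay argument (cf.\ Yanchuk {\it et al.} 2022). For $b<0$, Hurwitz's theorem shows that (\ref{ch}) has a root tending to $-b+id$ as $\tau\to\infty$. For $b\ge0$ and $K>K_0$, choose $x_0\ne-\nu$ with $0<P(x_0)<K^2$, and put $\tau=n\pi/|x_0+\nu|$ and $\lambda=ix_0+\zeta/\tau$. As the integer $n$ tends to infinity, (\ref{ch}) converges locally uniformly in $\zeta$ to $(L_1L_2)(ix_0)=K^2e^{2i\theta-2\zeta}$. This equation has a solution with $\Re\zeta>0$, so (b) fails by Hurwitz's theorem.
\end{proof}

For $K>K_0$ the outcome depends on the kernel. It can be described in terms of the function
\[
D(s)=\dist\left(\nu s-\theta,\ \tfrac\pi2+\pi\mathbb Z\right),
\]
which measures how far the phase lag of the coupling is from a quarter of a cycle.

\begin{theorem}\label{isl}
Consider the system (\ref{SL}) with $b>0$ and $K>K_0$.
\begin{itemize}
\item[(i)] Amplitude death is global for every kernel that satisfies
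\begin{equation}\label{main}
\int_0^\infty g(s)D(s)ds+X\tau_m\le\varphi .
\end{equation}
More generally, it is global if, for some $\Lambda\ge0$,
\begin{equation}\label{par}
|\Re k(ix)|\le K\sin\varphi+\Lambda(x^2-X^2)\qquad\mbox{for all }x\in\mathbb R .
\end{equation}
\item[(ii)] Let $K^2>b^2+d^2$ and $g(s)=\delta(s-\tau)$. Then global amplitude death, the absence of unstable roots, and the inequality $D(\tau)+X\tau\le\varphi$ are all equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $K>K_0$, both $S$ and $X$ are positive. If (\ref{par}) holds, then $M^{(0)}/c_0+\Lambda M^{(1)}/c_1$ satisfies (\ref{pos}) by (\ref{H}). It remains to show that (\ref{main}) implies (\ref{par}).

Let $\psi\in[0,\pi/2]$ be the distance from $(\nu+x)s-\theta$ to $\frac\pi2+\pi\mathbb Z$, so that $\psi\le D(s)+|x|s$. Concavity of the sine on $[0,\pi/2]$ gives
\[
|\cos((\nu+x)s-\theta)|=\sin\psi\le\sin\varphi+\left[D(s)+|x|s-\varphi\right]\cos\varphi .
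\]
Integrating against $Kg$ and using (\ref{main}), we obtain
\[
|\Re k(ix)|\le K\sin\varphi+K\tau_m(|x|-X)\cos\varphi\le K\sin\varphi+\frac{K\tau_m\cos\varphi}{2X}(x^2-X^2).
\]

(ii) In view of (i), it is enough to find an unstable root when $D(\tau)+X\tau>\varphi$. On the half-plane $\Re\lambda\ge0$, the function $h(\lambda)=\log R(\lambda)+\lambda\tau$ satisfies
\[
\Re h'=\tau+\tfrac12\Re\left(L_1^{-1}+L_2^{-1}\right)>0,
\]
and $\Re h\to\infty$ as $|\lambda|\to\infty$. From $R(iX)^2=2b^2-S+2ibX$ we find $\arg R(iX)=\pi/2-\varphi$, and so $\Im h(\pm iX)=\pm(\pi/2-\varphi+X\tau)$. On the other hand,
\[
\dist(\theta-\nu\tau,\pi\mathbb Z)=\pi/2-D(\tau)<\pi/2-\varphi+X\tau .
\]
Hence $\Im h(ix_0)\in\theta-\nu\tau+\pi\mathbb Z$ for some $x_0\in(-X,X)$. The function $P^2$ is convex in $x^2$, and $P(0)=b^2+d^2<K^2=P(X)$. Therefore $\Re h(ix_0)=\frac12\log P(x_0)<\log K$.

Now follow the solution of $d\lambda/dr=1/h'(\lambda)$ that starts at $ix_0$. Along it, $\Re\lambda$ increases strictly and $h(\lambda)=h(ix_0)+r$. The solution stays bounded for bounded $r$, so it reaches a point where $\Re h=\log K$. At this point $Re^{\lambda\tau}=\pm Ke^{i(\theta-\nu\tau)}$, so it is an unstable root of (\ref{ch}).
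\end{proof}

For $\theta=0$ and $K>1$, the hypothesis $K^2>b^2+d^2$ says precisely that instantaneous coupling leaves an unstable root. In this setting, death induced by a discrete delay is therefore always global, whatever the detuning. For $\Delta=0$ and $\overline\omega>\sqrt{2K-1}$, the inequality in (ii) becomes
\[
\frac{n\pi+\arccos(1-1/K)}{\overline\omega-\sqrt{2K-1}}\le\tau\le\frac{(n+1)\pi-\arccos(1-1/K)}{\overline\omega+\sqrt{2K-1}}\quad\mbox{for some }n=0,1,\ldots
\]
These are the islands of Ramana Reddy {\it et al.} (1998), together with their boundaries.

Since (\ref{main}) is linear in $g$, the theorem also gives a global form of Atay's (2003) observation that spreading the delay favours death. If $b>0$ and $K^2>b^2+d^2$, then {\it every} distribution concentrated on delays that individually give no unstable roots produces global death, even when these delays belong to different islands.

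\subsection{Uniform and gamma distributions}

We now turn to the two families studied by Kyrychko {\it et al.} (2013). These are the uniform distribution on $[\tau-\rho,\tau+\rho]$ with $\rho\le\tau$, and the gamma distribution
\[
g(s)=\frac{\alpha^ps^{p-1}e^{-\alpha s}}{\Gamma(p)},\qquad G(\lambda)=\left(\frac{\alpha}{\lambda+\alpha}\right)^p,\qquad\tau_m=\frac p\alpha .
\]
Condition (\ref{main}) need not cover the whole region of linear stability for these kernels. To cover it, we build the multiplier from the derivative of the characteristic function. This relies on a version of the Hermite-Biehler principle that the phase of a stable polynomial increases along the imaginary axis.

Call $r>0$ {\it allowed} if $G(-r)<\infty$, $KG(r)<b+r$ and, when $d>0$, also $r\le b$. For such $r$, put
\[
\sigma_r=\frac1{2r}\log\frac{b+r+KG(-r)}{b+r-KG(r)} .
\]
When $d=0$, we take $R=\lambda+b$ in the whole complex plane.

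\begin{lemma}\label{phase}
Let $b>0$ and $|w|\le1$, and suppose that $f=R-wk$ has no zeros with $\Re\lambda>0$. If $r$ is allowed and $\sigma\ge\sigma_r$, then
\begin{equation}\label{HB}
\Re\left[\overline{(f'+\sigma f)}\,f\right]\ge0\qquad\mbox{on the imaginary axis.}
\end{equation}
\end{lemma}

\begin{proof}
Consider $B(\lambda)=\overline{f(-\overline\lambda)}/f(\lambda)$ in the strip $0\le\Re\lambda\le r$. Any zeros of $f$ on the imaginary axis cancel, and $|B|\to1$ as $|\Im\lambda|\to\infty$. Thus $B$ is bounded and continuous in the strip and analytic inside it, with $|B|=1$ on the imaginary axis. Since $|R(-r+ix)|\le|R(r+ix)|$ and $|R(r+ix)|\ge b+r$, we have
\[
|B(r+ix)|\le\frac{|R(r+ix)|+KG(-r)}{|R(r+ix)|-KG(r)}\le e^{2\sigma r}.
\]
The three-lines theorem gives $|f(-y+ix)|^2\le e^{4\sigma y}|f(y+ix)|^2$ for $0\le y\le r$. The two sides agree at $y=0$, and comparing their derivatives there yields (\ref{HB}).
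\end{proof}

We begin with identical oscillators, where the argument applies to networks. Assume that $W$ is normal with respect to some weights $\pi_j$. This holds for the degree-normalized adjacency matrix of any weighted undirected graph, with $\pi_j$ the degrees. It also holds for directed rings and other circulant networks.

\begin{theorem}\label{net}
Consider (\ref{rot}) with $b>0$, all $d_j=0$, and $W$ normal. Let $\sigma\ge0$, and let $g$ either be supported in $[0,2\sigma]$ or be a gamma kernel of integer order with $\tau_m\le\sigma$. If
\begin{equation}\label{mad}
K\int_0^\infty|s-\sigma|g(s)ds<1+b\sigma,
\end{equation}
then amplitude death is global whenever there are no unstable roots.
\end{theorem}

\begin{proof}
For each eigenvalue $w$ of $W$ we have $|w|\le1$, and $f=\lambda+b-wk$ has no zeros with $\Re\lambda>0$. If $g$ is supported in $[0,2\sigma]$, then all large $r$ are allowed and $\limsup_{r\to\infty}\sigma_r\le\sigma$. Passing to the limit in Lemma \ref{phase} gives (\ref{HB}). For a gamma kernel, $(\lambda+i\nu+\alpha)^pf$ is a polynomial whose zeros $\lambda_n$ satisfy $\Re\lambda_n\le0$. Wherever $f(ix)\ne0$, we then have
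\[
\Re\frac{f'(ix)}{f(ix)}=\sum_n\Re\frac1{ix-\lambda_n}-\Re\frac{p}{\alpha+i(x+\nu)}\ge-\frac p\alpha\ge-\sigma,
\]
so (\ref{HB}) holds again.

Take $M=T'+\sigma T$ at $\lambda=ix$, that is,
\begin{equation}\label{ndef}
M=(1+b\sigma+i\sigma x)I+n(x)W,\qquad n(x)=Ke^{i\theta}\int_0^\infty(s-\sigma)e^{-i(x+\nu)s}g(s)ds .
\end{equation}
The matrices $M$ and $T$ are diagonal in an orthonormal eigenbasis of $W$, so (\ref{HB}) implies (\ref{pos}). As $W$ is normal and fixes the constant vector, $W^*$ also fixes it, which means that $\sum_j\pi_jW_{jl}=\pi_l$. By Jensen's inequality, $W$ is a contraction on $L^4$. The operator norm of $nW$ is thus at most the left-hand side of (\ref{mad}), and Lemmas \ref{mult} and \ref{crit} complete the proof.
\end{proof}

With $\sigma=\tau_m$, condition (\ref{mad}) holds for every discrete delay. For the uniform and gamma kernels it reads, respectively,
\[
K\rho<2(1+b\tau)\qquad\mbox{and}\qquad \frac{2p^pe^{-p}}{p!}K\tau_m<1+b\tau_m .
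\]
When $\theta=0$, it holds for all uniform kernels if $K\ge2$. It holds for all weak kernels ($p=1$) if $K\ge e/(e-2)$, and for all strong kernels ($p=2$) if $K\ge e^2/(e^2-4)$.

For non-identical oscillators the matrix $T$ is in general not normal, but this can be repaired by a frequency-dependent scaling.

\begin{theorem}\label{det}
Consider (\ref{SL}) with $b>0$, and let $\mu=d/b$. Suppose that, for some allowed $r$ and some $\sigma\ge\sigma_r$,
\begin{equation}\label{mad2}
K\int_0^\infty|s-\sigma|g(s)ds<(1+b\sigma)\left(2e^{-\mu}-1-\mu\right).
\end{equation}
Then amplitude death is global whenever there are no unstable roots.
\end{theorem}

\begin{proof}
Since $\det T=(R-k)(R+k)$, Lemma \ref{phase} applies to both functions $f_\pm=R\mp k$. On the imaginary axis, let
\[
Q=\diag\left(\sqrt{L_1/R},\sqrt{R/L_1}\right),\qquad J=|L_2/L_1|^{1/2}.
\]
Then $T=Q(R-kW)Q$ and $Q^*\diag(J,J^{-1})Q=I$. With $n=-(k'+\sigma k)$ as in (\ref{ndef}), define
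\begin{align*}
M&=\diag(J,J^{-1})\,Q\,(R'+\sigma R+nW)\,Q\\
&=\begin{pmatrix}J(1-id/L_2+\sigma L_1)&Jn\\ J^{-1}n&J^{-1}(1+id/L_1+\sigma L_2)\end{pmatrix}.
\end{align*}
We obtain $M^*T=Q^*\left[(R'+\sigma R+nW)^*(R-kW)\right]Q$. The matrix in brackets is normal, with eigenvalues $\overline{(f_\pm'+\sigma f_\pm)}f_\pm$, so (\ref{pos}) holds.

To check admissibility, write $M=(1+b\sigma+i\sigma x)I+E$. Condition (\ref{mad2}) forces $\mu<1$, and the Appendix shows that in this case
\begin{equation}\label{E}
\|E_{11}\|,\|E_{22}\|\le(1+b\sigma)\left[(1+\mu)e^\mu-1\right],\qquad\|E_{12}\|,\|E_{21}\|\le e^\mu\|n\| .
\end{equation}
The operator norm of $E$ on $L^4$ is at most the sum of these two bounds. By (\ref{mad2}) this sum is less than $1+b\sigma$, so Lemmas \ref{mult} and \ref{crit} apply.
\end{proof}

For the two standard families, the auxiliary parameters $r$ and $\sigma$ can be eliminated.

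\begin{corollary}\label{cor}
In the system (\ref{SL}), the absence of unstable roots implies global amplitude death
\begin{itemize}
\item[(i)] for every uniform kernel, if $3b\ge2K$ and $2b>K+3\Delta$;
\item[(ii)] for every gamma kernel of real order $p\ge1$, if $6b\ge5K$ and $4b>3K+6\Delta$.
\end{itemize}
In particular, for $\theta=0$ it suffices that $K\ge3(1+\Delta)$ in case (i) and $K\ge6(1+\Delta)$ in case (ii), whatever the mean frequency, mean delay and width of the distribution.
\end{corollary}

\begin{proof}
Put $c=K/b$, and note that $2e^{-\mu}-1-\mu\ge1-3\mu$.

(i) The hypotheses are $c\le3/2$ and $c/2<1-3\mu$. The value $r=b$ is allowed, and
\[
e^{2b\sigma_b}\le\frac{2+ce^{2b\tau}}{2-c}\le7e^{2b\tau}<e^{2b\tau+2}.
\]
We may thus take $\sigma=\tau+1/b$. The left-hand side of (\ref{mad2}) is then at most $K(\tau/2+1/b)=\frac c2(1+b\sigma)$.

(ii) The hypotheses are $c\le6/5$ and $3c/4<1-3\mu$. For $r\tau_m\le1/2$, Bernoulli's inequality gives $G(r)\le(1+r\tau_m)^{-1}$ and $G(-r)\le2$. The variance of $g$ is at most $\tau_m^2$, so the integral in (\ref{mad2}) is at most $[(\sigma-\tau_m)^2+\tau_m^2]^{1/2}$.

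If $b\tau_m\ge1/2$, then $r=1/(2\tau_m)$ is allowed and $e^{2r\sigma_r}\le(1+2c)/(1-2c/3)\le17<e^3$. We take $\sigma=3\tau_m$, and the left-hand side of (\ref{mad2}) is at most $\sqrt5K\tau_m\le\frac{3c}4(1+b\sigma)$. If $b\tau_m\le1/2$, then $r=b$ is allowed and $e^{2r\sigma_r}\le(2+2c)/(2-c)\le5.5<e^2$. We take $\sigma=1/b$, and the left-hand side is at most $c=\frac c2(1+b\sigma)$.
\end{proof}

\section{Phase-locked solutions}

Phase-locked, phase-drift and chaotic regimes all give solutions that are bounded on $\mathbb R$. By Lemma \ref{crit}, none of them exists, whether stable or unstable, in the regions of global death found above. It is natural to ask whether linear stability alone excludes them for every kernel. The following example shows that it does not, even for identical oscillators with zero coupling phase.

Take the weak kernel $g(s)=\alpha e^{-\alpha s}$ with
\[
\theta=0,\qquad\omega_1=\omega_2=\omega=\tfrac14,\qquad K=\tfrac{101}{100},\qquad\alpha=b=\tfrac1{100}.
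\]
By the linear chain trick, the eigenvalues at the origin (in the rotating frame) solve $(\lambda+b)(\lambda+b+i\omega)=\pm Kb$, or equivalently
\[
\left(\lambda+b+i\omega/2\right)^2=\pm Kb-\omega^2/4 .
\]
The right-hand side is negative for both signs. All eigenvalues thus have real part $-b$, and the origin is asymptotically stable.

An in-phase solution $z_1=z_2=Ae^{i\Omega t}$ of (\ref{SL}) with $A>0$ exists precisely when $Y=b+A^2$ satisfies $[Y+i(\Omega-\omega)](\alpha+i\Omega)=K\alpha$. The imaginary and real parts of this equation give
\[
\Omega=\frac{\alpha\omega}{Y+\alpha},\qquad\Psi(Y)\equiv Y+\frac{\omega^2Y}{(Y+\alpha)^2}=K .
\]
We have $\Psi(b)>25/16>K$, $\Psi(1/4)<1/2<K$ and $\Psi(K)>K$. There is therefore a root in each of the intervals $(b,1/4)$ and $(1/4,K)$, and two phase-locked solutions coexist with the stable steady state. Hence conditions (\ref{mad}) and (\ref{mad2}) cannot simply be dropped.

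\section{Discussion}

We have obtained conditions under which delay-coupled Stuart-Landau oscillators come to rest from every initial state. For death that is independent of the kernel, Theorem \ref{all} gives a complete answer for all coupling strengths, phases and detunings. For discrete delays, Theorems \ref{isl} and \ref{net} show that the classical death islands are regions of global attraction, both for detuned pairs and on undirected networks. For uniform and gamma kernels, the linear stability regions of Kyrychko {\it et al.} (2013) are regions of global attraction throughout the range of Corollary \ref{cor}. In all these cases there can be no hysteresis between death and oscillations.

Some cases remain open. For a pair with a fixed discrete delay, Theorems \ref{all} and \ref{isl} decide global death except when $K\cos\theta\le1$ or $K_0^2<K^2\le b^2+d^2$. In the latter range we have only sufficient conditions; for $\theta=0$ this range lies within $K<2+\sqrt2$, $\Delta>2$. We have not optimized the constants in Corollary \ref{cor}, and the exact threshold for the coexistence found in Section 3 is unknown. Finally, Lemma \ref{mult} uses the fact that the cubic coefficient in (\ref{SL}) is real. Oscillators whose frequency depends on their amplitude, such as semiconductor lasers, would need different multipliers.

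\section*{Appendix}

\noindent{\it Proof of Lemma \ref{two}.} Introduce $\beta,a>0$ and further constants by
\[
\beta^2=\frac{K^2+S}2,\quad a^2=\beta^2+d^2,\quad C=\frac{b^2}{\beta^2},\quad\varepsilon=\frac d{a^2},\quad\eta=\frac{\beta^2}{a^2}=1-\varepsilon d,\quad\xi=\frac{K^2}{a^2}.
\]
If $d\ge b$, then $\beta^2\ge bd\ge b^2$. If $d\le b$, then $S\ge b^2-d^2$, and again $\beta^2\ge b^2$. Thus $b\le\beta\le K$ and $0<C\le1$. From $(K^2+S)(K^2-S)=4b^2d^2$ and (\ref{SX}) we get
\[
K^2=\beta^2+d^2C,\qquad S=\beta^2-d^2C,\qquad X^2=a^2(1-C),\qquad K\sin\varphi=a\sqrt C .
\]
These relations imply
\begin{equation}\label{id}
\xi=\eta+C-\eta C=1-\varepsilon^2X^2,\qquad\eta^2+\varepsilon^2b^2=\eta\xi,\qquad\varepsilon^2K^2=(1-\eta)\xi<1 .
\end{equation}

For the first multiplier, write $k=k_r+ik_i$ and take
\[
M^{(0)}=\begin{pmatrix}1&-i\varepsilon k_r\\ i\varepsilon k_r&1\end{pmatrix}.
\]
It is admissible by Lemma \ref{mult}, since $\|\varepsilon k_r\|\le\varepsilon K<1$. Direct multiplication gives
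\[
\Re\left[M^{(0)*}T\right]=bI-k_r\begin{pmatrix}\varepsilon k_i&\eta+i\varepsilon b\\ \eta-i\varepsilon b&-\varepsilon k_i\end{pmatrix}.
\]
By (\ref{id}) and $k_i^2\le K^2-k_r^2$, the smaller eigenvalue of this matrix is at least $b-\Phi(|k_r|)$, where $\Phi(y)=y\sqrt{\xi-\varepsilon^2y^2}$. The derivative $\Phi'=2(\xi-\varepsilon^2y^2)^{1/2}-\xi(\xi-\varepsilon^2y^2)^{-1/2}$ is non-increasing on $[0,K]$, so $\Phi$ is concave there. At $u=K\sin\varphi$ we have $\xi-\varepsilon^2u^2=\eta$, and hence $\Phi(u)=b$ and $\Phi'(u)=S/(a\beta)$. Bounding $\Phi$ by its tangent at $u$ proves the first inequality in (\ref{H}), with $c_0=1/(a\beta)$.

For the second multiplier, take $M^{(1)}=\diag(M_1,M_2)$ with
\[
M_{1,2}=\frac b2\left[(1\pm\varepsilon x)^2+\xi\right]+i(\eta x\mp dC).
\]
It is also admissible by Lemma \ref{mult}. Put $q=x^2-X^2$ and $\kappa=b\varepsilon^2/2$, so that $\Re M_{1,2}=b+\kappa q\pm b\varepsilon x$. Expanding with the help of (\ref{id}) and $b^2\varepsilon=\eta Cd$, we find
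\begin{align*}
A_{1,2}&\equiv\Re\left(\overline{M_{1,2}}L_{1,2}\right)=K^2(1\mp\varepsilon x)+(\eta+b\kappa)q,\\
\Theta^2&\equiv\tfrac12\left(|M_1|^2+|M_2|^2\right)=\xi K^2+(2b\kappa+\eta\xi)q+\kappa^2q^2 ,
\end{align*}
where $\Theta>0$. Let $c_1=1/(2a^2)$, so that $c_1S=\eta-\xi/2$, and set
\[
B_{1,2}=A_{1,2}-c_1Sq=K^2(1\mp\varepsilon x)+\ell q,\qquad\ell=\xi/2+b\kappa .
\]
Using (\ref{id}) once more, we obtain
\[
B_1B_2=(K^2+\ell q)^2-K^4\varepsilon^2(X^2+q)=K^2\Theta^2+(\ell^2-K^2\kappa^2)q^2 .
\]
Since $K\kappa\le\varepsilon^2K^2/2\le\xi/2\le\ell$, it follows that $B_1B_2\ge K^2\Theta^2>0$ for all $x$. At $x=X$ we have $B_1+B_2=2K^2$, so by continuity both $B_j$ are positive everywhere. Consequently, for all $v\in\mathbb C^2$,
\[
\Re\left(v^*M^{(1)*}Tv\right)-c_1Sq|v|^2\ge B_1|v_1|^2+B_2|v_2|^2-2K\Theta|v_1||v_2|\ge0 .
\]
This is the second inequality in (\ref{H}).\hfill$\square$

\medskip
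\noindent{\it Proof of the estimates (\ref{E}).} If $d=0$ there is nothing to prove, so let $0<\mu<1$. For real $y$, put $Z_y=b+i(x+y)$. The functions $1/Z_y$, $1/\overline{Z_y}$ and $(x+y)/|Z_y|^2=-\Im(1/Z_y)$ belong to $\mathcal A$ and have norms at most $1/b$. From
\[
\log J=\frac12\int_{-d}^d\frac{x+y}{|Z_y|^2}\,dy
\]
we get $\|\log J\|\le\mu$ and $\|J^{\pm1}\|\le e^\mu$. This proves the bound for the off-diagonal entries. It also gives
\begin{equation}\label{E1}
\|J(1-id/L_2)-1\|\le(1+\mu)e^\mu-1 .
\end{equation}

Next, $L_1=Z_y-i(y+d)$ and $(x+y)/\overline{Z_y}=i(1-b/\overline{Z_y})$, so that
\[
L_1\log J-id=-\frac i2\int_{-d}^d\left[\frac b{\overline{Z_y}}+(y+d)\frac{x+y}{|Z_y|^2}\right]dy .
\]
The norm of this expression is at most $b\mu(1+\mu)$, and hence $\|L_1\log J\|\le b\mu(2+\mu)$. Expanding $J$ in powers of $\log J$ gives
\begin{align*}
\|L_1(J-1)-id\|&\le b\mu(1+\mu)+b(2+\mu)(e^\mu-1-\mu)\\
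&=b\left[(2+\mu)e^\mu-2-2\mu\right]\le b\left[(1+\mu)e^\mu-1\right],
\end{align*}
where the last step uses $e^\mu\le1+2\mu$ for $0\le\mu\le1$. Together with (\ref{E1}), this gives the required bound for
\[
E_{11}=\left[J(1-id/L_2)-1\right]+\sigma\left[L_1(J-1)-id\right].
\]
The entry $E_{22}(x)=\overline{E_{11}(-x)}$ has the same norm.\hfill$\square$

\section*{References}

\begingroup
\small\parindent=0pt\parskip=3pt

Aronson, D.G., Ermentrout, G.B. \& Kopell, N. 1990 Amplitude response of coupled oscillators. {\it Physica D} {\bf 41}, 403.

Atay, F.M. 2003 Distributed delays facilitate amplitude death of coupled oscillators. {\it Phys. Rev. Lett.} {\bf 91}, 094101.

Dewey, A.G. \& Jury, E.I. 1965 A stability inequality for a class of nonlinear feedback systems. Report M-114, Electronics Research Laboratory, University of California, Berkeley.

Diekmann, O., van Gils, S.A., Verduyn Lunel, S.M. \& Walther, H.-O. 1995 {\it Delay equations: functional-, complex-, and nonlinear analysis}. Springer.

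Gjurchinovski, A., Zakharova, A. \& Sch\"oll, E. 2014 Amplitude death in oscillator networks with variable-delay coupling. {\it Phys. Rev. E} {\bf 89}, 032915 (arXiv:1312.0033).

Huddy, S.R. \& Sun, J. 2016 Master stability islands for amplitude death in networks of delay-coupled oscillators. {\it Phys. Rev. E} {\bf 93}, 052209.

Konishi, K., Yoshida, K., Sugitani, Y. \& Hara, N. 2024 Delay-induced amplitude death in multiplex oscillator network with frequency-mismatched layers. {\it Phys. Rev. E} {\bf 109}, 014220.

Kyrychko, Y.N., Blyuss, K.B. \& Sch\"oll, E. 2011 Amplitude death in systems of coupled oscillators with distributed-delay coupling. {\it Eur. Phys. J. B} {\bf 84}, 307.

Kyrychko, Y.N., Blyuss, K.B. \& Sch\"oll, E. 2013 Amplitude and phase dynamics in oscillators with distributed-delay coupling. {\it Phil. Trans. R. Soc. A} {\bf 371}, 20120466 (arXiv:1209.0133).

MacDonald, N. 1978 {\it Time lags in biological models}. Springer.

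Mizukami, S. {\it et al.} 2021 Effects of frequency mismatch on amplitude death in delay-coupled oscillators. {\it Phys. Rev. E} {\bf 104}, 054207.

Popov, V.M. 1961 Absolute stability of nonlinear systems of automatic control. {\it Avtomat. i Telemekh.} {\bf 22}, 961.

Ramana Reddy, D.V., Sen, A. \& Johnston, G.L. 1998 Time delay induced death in coupled limit cycle oscillators. {\it Phys. Rev. Lett.} {\bf 80}, 5109.

Yakubovich, V.A. 1965 The method of matrix inequalities in the stability theory of nonlinear control systems. II. {\it Avtomat. i Telemekh.} {\bf 26}, 577.

Yanchuk, S., Wolfrum, M., Pereira, T. \& Turaev, D. 2022 Absolute stability and absolute hyperbolicity in systems with discrete time-delays. {\it J. Differential Equations} {\bf 318}, 323.

Zames, G. \& Falb, P.L. 1968 Stability conditions for systems with monotone and slope-restricted nonlinearities. {\it SIAM J. Control} {\bf 6}, 89.

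Zhang, J., Tugal, H., Carrasco, J. \& Heath, W.P. 2018 Absolute stability of systems with integrator and/or time delay via off-axis circle criterion. {\it IEEE Control Syst. Lett.} {\bf 2}, 411.

\endgroup

\end{document}
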